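\documentclass[a4paper]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\operatorname{nn}}
\newcommand{\etal}{\emph{et al.}}

\title{An Elementary Subquadratic Algorithm for Growing Prioritized Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ prioritized disks grow from points in the plane, each at its own
speed, and let every collision remove the disk of lower priority.
Ahn~\etal\ proved that the order of the removals can be found in
$O(n^{5/3+\eps})$ expected time and space. Their proof relies on point
location in four-dimensional lower envelopes of algebraic functions.

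We give an elementary proof, with the slightly better bounds of
$O(n^{5/3}\log n)$ expected time and $O(n^{5/3})$ space. The algorithm
needs a stack, a random sample, and a few tables of cached lists. The
only outside result in its analysis is the upper bound theorem for
polytopes. We also obtain better exponents for balls and for rectangles.
\end{abstract}

\section{Introduction}

When a user zooms out of a map, the labels take up more and more of the
terrain, and the less important ones must give way. Funke, Krumpe, and
Storandt~\cite{FKS} proposed the following model for this. The input
consists of centers $p_1,\dots,p_n\in\IR^2$ and growth rates
$v_1,\dots,v_n>0$. At time $t\ge0$, the disk $D_i$ has center $p_i$ and
radius $v_it$. If two surviving disks touch, the one with the larger
index is \emph{eliminated}. The task is to report the eliminations,
together with their times, in chronological order.

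The algorithms of Funke~\etal~\cite{FKS} and of
Bahrdt~\etal~\cite{Bahrdt} depend polynomially on the ratio $\Delta$ of
the extreme growth rates. Ahn~\etal~\cite{Ahn} used quadtrees to reduce
this to $O(n\log n+n\log\Delta)$ time. They also proved the first
subquadratic bound that holds for all inputs, namely $O(n^{5/3+\eps})$
expected time and space for each fixed $\eps>0$~\cite[Theorem~3.3]{Ahn}.
For this, they process the disks by priority, in buckets, and represent
each finished bucket by a lower envelope of partially defined trivariate
algebraic functions. The hard step, searching in this envelope, is
supplied by a theorem of Agarwal, Aronov, and Sharir~\cite{AAS}. That
theorem builds on bounds for the complexity of such envelopes, on a
randomized construction of the minimization diagram, and on the spatial
point location structure of Preparata and Tamassia~\cite{PT}. We know of
no other proof of the bound.

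\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{Shape}&\textbf{Time in \cite{Ahn}}&\textbf{Time here}&\textbf{Thm.}\\
\hline\hline
Disks, $\IR^2$&expected $O(n^{5/3+\eps})$&expected $O(n^{5/3}\log n)$&
\ref{thm:main}\\\hline
Balls, $\IR^d$, $d\ge3$&$O(n^{2-1/(2d)+\eps})$&
expected $O(n^{2-1/\lfloor(d+5)/2\rfloor}\log n)$&\ref{thm:balls}\\\hline
Rectangles, $\IR^2$&$O(n^{11/6+\eps})$&$O(n^{7/4}\log^5n)$&
\ref{thm:rect}\\\hline
\end{tabular}
\caption{Running times that depend on $n$ alone.}
\label{tab:res}
\end{table}

\subparagraph*{Our results.}
We prove the theorem of Ahn~\etal\ without this machinery. Two
observations make this possible. First, if the eliminations are found in
a suitable order, an eliminated disk can simply be forgotten
(Section~\ref{sec:chain}). Thus, our data structure need not know about
elimination times. Second, the remaining question, whether two disks
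overlap at a given time, is a linear inequality in $\IR^5$. Algebraic
surfaces then give way to convex polytopes, which we never construct,
triangulate, or preprocess for point location
(Section~\ref{sec:sampling}). Table~\ref{tab:res} lists the resulting
bounds. We do not revisit the results of~\cite{Ahn} on general
semi-algebraic shapes, cubes, or quadtrees.

\paragraph{Note.}
The techniques we use are known. Section~\ref{sec:chain} is the
nearest-neighbor chain method from hierarchical clustering
(see~\cite{Murtagh}), which Mamano~\etal~\cite{Mamano} applied to
motorcycle graphs and other geometric problems. Linearization is a
standard device in range searching~\cite{YY}. Searching with the conflict
lists of a random sample goes back to Clarkson~\cite{Clarkson} (see
also~\cite{CS}), Lemma~\ref{lem:short} is the usual $\eps$-net
argument~\cite{HW}, and nested samples have long been used in dynamic
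structures~\cite{Mulmuley}. Agarwal and Matou\v{s}ek~\cite{AM} gave a
dynamic structure for halfspace range reporting that is faster than ours,
but far more involved. What we add is the reduction for growing disks,
and the observation that lazily cached lists are enough to reach the
exponent $5/3$.

\paragraph{Notation.}
We write $t(i,j)=|p_ip_j|/(v_i+v_j)$ for the \emph{touching time} of
$D_i$ and $D_j$, and $t_i$ for the elimination time of $D_i$, with
$t_1=\infty$. As in~\cite{Ahn}, different pairs of objects are assumed
to have different touching times. We work in the real RAM.

\section{A simple reduction to nearest neighbors}\label{sec:chain}

We maintain a set $A$ of indices, initially $\{1,\dots,n\}$. The
\emph{nearest neighbor} $\nn(i)$ of $i\in A$ is the index
$j\in A\setminus\{i\}$ that minimizes $t(i,j)$. A collision of mutual
nearest neighbors can be settled at once, however late it occurs.

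\begin{lemma}\label{lem:mutual}
Let $i<j$ be indices in $A$ with $\nn(i)=j$ and $\nn(j)=i$. In the growth
process for $A$, the disk $D_j$ is eliminated at time $t(i,j)$. All other
disks have the same elimination times as in the process for
$A\setminus\{j\}$.
\end{lemma}

\begin{proof}
Up to and including time $t(i,j)$, neither $D_i$ nor $D_j$ touches a
third disk of $A$. So both survive until they meet. Then $D_j$
disappears, without ever having affected another disk.
\end{proof}

To find such pairs, Algorithm~\ref{alg:chain} follows nearest neighbors
and keeps the path on a stack.

\begin{algorithm}[ht]
\caption{The nearest-neighbor chain}\label{alg:chain}
\begin{algorithmic}[1]
\State $A\gets\{1,\dots,n\}$; start with an empty stack
\While{$|A|>1$}
  \State \textbf{if} the stack is empty \textbf{then} push $1$
  \State $i\gets$ top of the stack; $j\gets\nn(i)$
  \If{$j$ lies directly below $i$ on the stack}
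    \State $t_{\max\{i,j\}}\gets t(i,j)$; delete $\max\{i,j\}$ from $A$;
      pop $i$ and $j$
  \Else
    \State push $j$
  \EndIf
\EndWhile
\State \Return the disks, sorted by elimination time
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:chain}
Algorithm~\ref{alg:chain} finds the elimination sequence with at most
$3n$ nearest neighbor queries, $n-1$ deletions, and $O(n\log n)$ further
time. The sequence of queries and deletions is determined by the input.
\end{lemma}

\begin{proof}
We claim that the stack always holds distinct elements $c_1,\dots,c_m$ of
$A$, from bottom to top, with $c_{a+1}=\nn(c_a)$ for $a<m$. While this
holds, the times $t(c_a,c_{a+1})$ strictly decrease with $a$. Hence
$\nn(c_m)$ cannot be an element $c_a$ with $a\le m-2$, since then
$t(c_a,c_m)\le t(c_{m-1},c_m)<t(c_a,c_{a+1})$, contradicting
$c_{a+1}=\nn(c_a)$. So a push preserves the claim. A deletion does too,
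because the deleted index leaves the stack.

Thus every deletion concerns mutual nearest neighbors, and correctness
follows from Lemma~\ref{lem:mutual} by induction. There are $n-1$
deletions, hence $2n-2$ pops and at most $2n-1$ pushes. Every query is
followed by a deletion or a push. Finally, each query has a unique
answer, so the input determines the whole run.
\end{proof}

\section{A subquadratic algorithm using sampling}\label{sec:sampling}

It remains to answer the queries. The plan is to find the first disk of
a random sample that touches $D_i$, and then to list the disks that touch
$D_i$ even earlier. By convexity, this list can be assembled from a
constant number of short lists, which many queries share.

\paragraph{Linearization.}
Write a point of $\IR^5$ as $x=(q,a,b,c)$ with $q\in\IR^2$. For indices
$i,j$ and a time $t\ge0$, define
\[
h_j(x)=|p_j|^2-2\langle q,p_j\rangle-av_j^2-2bv_j+c,
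\qquad
\xi(i,t)=\big(p_i,\;t^2,\;t^2v_i,\;|p_i|^2-t^2v_i^2\big).
\]
Each $h_j$ is affine, and $h_j(\xi(i,t))=|p_ip_j|^2-t^2(v_i+v_j)^2$.
Hence, for $j\ne i$,
\begin{equation}\label{equ:lift}
h_j(\xi(i,t))<0\quad\Longleftrightarrow\quad t(i,j)<t.
\end{equation}
We call $C(x)=\{j\in A\mid h_j(x)<0\}$ the \emph{conflict list} of $x$.

The number $T=1+\max_i|p_i|/\min_iv_i$ exceeds all touching times. Let
$Q\subset\IR^5$ be an axis-parallel cube that contains $\xi(i,0)$ and
$\xi(i,T)$ for all $i$. By convexity, it contains $\xi(i,t)$ for all
$t\in[0,T]$.

\paragraph{Polytopes.}
We need two facts about polytopes, that is, bounded intersections of
finitely many closed halfspaces. Neither requires general position. The
first is the asymptotic \emph{upper bound theorem}: for fixed $D$, a
polytope given by $m$ halfspaces in $\IR^D$ has
$O(m^{\lfloor D/2\rfloor})$ vertices (see Seidel~\cite{Seidel} for a very
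short proof). In $\IR^5$, this is $O(m^2)$. The second is a crude form of
Carath\'eodory's theorem.

\begin{lemma}\label{lem:split}
Given a polytope $P\subset\IR^5$ by $m$ halfspaces, and a point $x\in P$,
we can find in $O(m)$ time at most $32$ vertices of $P$ whose convex hull
contains $x$.
\end{lemma}

\begin{proof}
Let $F$ be the intersection of the bounding hyperplanes through $x$, or
$\IR^5$ if there are none. If $F=\{x\}$, then $x$ is a vertex, and we
return it. Otherwise, take a line in $F$ through $x$. It meets $P$ in a
segment that contains $x$, and we recurse on the two endpoints. Each
endpoint lies in $F$ and on a bounding hyperplane that does not contain
$F$. So the dimension of $F$ drops, and the recursion has depth at most
$5$. Each step takes $O(m)$ time, by Gaussian elimination and one pass
over the halfspaces.
\end{proof}

\paragraph{Sampling.}
Set $K=\lceil(\log_2n)/3\rceil$, so that $n^{1/3}\le2^K<2n^{1/3}$. At the
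start, we draw $2^K$ indices from $\{1,\dots,n\}$, uniformly and
independently. For $k=0,\dots,K$, let $S_k$ be the set of the first $2^k$
draws, and let
\[
P_k=\{x\in Q\mid h_j(x)\ge0\text{ for all }j\in S_k\cap A\}.
\]
Then $P_0\supseteq P_1\supseteq\dots\supseteq P_K$. The polytope $P_k$ is
given by at most $2^k+10$ halfspaces, so it has $O(4^k)$ vertices. It
changes only when an element of $S_k$ is deleted from $A$.

\begin{lemma}\label{lem:short}
Let $\lambda=8\ln(n+10)$. With probability at least $1-1/n$, at every
step of Algorithm~\ref{alg:chain} and for every $k$, each vertex $y$ of
$P_k$ has $|C(y)|\le\lambda n/2^k$.
\end{lemma}

\begin{proof}
A vertex is the unique common point of five hyperplanes, chosen among the
$n$ hyperplanes $h_j=0$ and the ten that bound $Q$. This leaves at most
$(n+10)^5$ candidates $y$. The set $A$ takes $n$ values, which do not
depend on the sample (Lemma~\ref{lem:chain}). Fix $y$, $A$, and $k$ with
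$|C(y)|>\lambda n/2^k$. For $y$ to lie in $P_k$, the first $2^k$ draws
must all miss $C(y)$. This has probability
$(1-|C(y)|/n)^{2^k}\le e^{-\lambda}=(n+10)^{-8}$. There are at most
$(n+10)^7$ triples $(y,A,k)$, so the union bound gives the claim.
\end{proof}

\paragraph{Queries.}
For $k=1,\dots,K$, we keep a table $W_k$, initially empty, in which
conflict lists of vertices of $P_k$ are cached. It is a balanced search
tree whose keys are the vertices, in lexicographic order. Lists are
sorted by index, so that they can be merged in linear time. To delete $j$
from $A$, we mark it as deleted and empty each table $W_k$ with
$j\in S_k$. Queries are answered by Algorithm~\ref{alg:query}.

\begin{algorithm}[ht]
\caption{Nearest neighbors from cached conflict lists}\label{alg:query}
\begin{algorithmic}[1]
\Function{Conflicts}{$k,x$}\Comment{requires $x\in P_k$}
  \State \textbf{if} $k=0$ \textbf{then} compute $C(x)$ by scanning $A$,
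    and \textbf{return} it
  \State $Y\gets$ the vertices of $P_k$ that Lemma~\ref{lem:split} gives
    for $x$
  \For{$y\in Y$ without an entry in $W_k$}
    \State $W_k[y]\gets$ \Call{Conflicts}{$k-1,y$}
  \EndFor
  \State \Return all $j\in\bigcup_{y\in Y}W_k[y]$ with $j\in A$ and
    $h_j(x)<0$
\EndFunction
\Statex
\Function{NearestNeighbor}{$i$}
  \State \textbf{if} $i\in S_K$ \textbf{then} compute $\nn(i)$ by scanning
    $A$, and \textbf{return} it\label{line:scan}
  \State $\tau\gets\min\big(\{T\}\cup\{t(i,j)\mid j\in S_K\cap A\}\big)$
  \State $L\gets$ \Call{Conflicts}{$K,\xi(i,\tau)$}
  \State \Return the index $j\ne i$ in $L\cup(S_K\cap A)$ that minimizes
    $t(i,j)$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
For $x\in P_k$, the call \textsc{Conflicts}$(k,x)$ returns $C(x)$. For
$i\in A$, the call \textsc{NearestNeighbor}$(i)$ returns $\nn(i)$.
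\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. The recursive calls
are valid because $P_k\subseteq P_{k-1}$. So $W_k[y]$ was equal to $C(y)$
when it was stored. Since $A$ only shrinks, it still contains $C(y)$. An
affine function that is negative at $x$ is negative at some $y\in Y$,
because $x$ lies in the convex hull of $Y$. Hence
$C(x)\subseteq\bigcup_{y\in Y}W_k[y]$, which proves the first claim.

For the second, we may assume $i\notin S_K$. By~\eqref{equ:lift} and the
choice of $\tau$, we have $\xi(i,\tau)\in P_K$. So $L$ contains every
$j\in A\setminus\{i\}$ with $t(i,j)<\tau$. If there is such a $j$, then
$\nn(i)\in L$. If not, then $\tau<T$, and $\nn(i)$ is the element of
$S_K\cap A$ that attains $\tau$.
\end{proof}

\begin{theorem}\label{thm:main}
For $n$ growing disks in the plane, with arbitrary centers and growth
rates, the elimination times and the elimination order can be found in
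$O(n^{5/3}\log n)$ expected time and $O(n^{5/3})$ worst-case space.
\end{theorem}

\begin{proof}
We run Algorithm~\ref{alg:chain} and answer its queries with
Algorithm~\ref{alg:query}. The output is correct by
Lemmas~\ref{lem:chain} and~\ref{lem:correct}.

First, for any sample, \textsc{Conflicts} is called $O(8^k)$ times at
level $k$. For $k=K$, there are at most $3n\le3\cdot8^K$ calls. For
$k\ge1$, each call at level $k-1$ creates an entry of $W_k$. The
deletions of elements of $S_k$ divide the run into at most $2^k+1$
periods. In each period, $P_k$ is fixed, and each of its $O(4^k)$
vertices receives at most one entry. This gives $O(8^k)$ calls, as
claimed.

Suppose that the event of Lemma~\ref{lem:short} occurs. Apart from
recursion, a call at level $k\ge1$ spends $O(2^k)$ time on
Lemma~\ref{lem:split} and $O(\log n)$ time on the table, and it merges at
most $32$ lists of length at most $\lambda n/2^k$. Since $4^k=O(n)$, this
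is $O(\lambda n/2^k)$ time, a bound that also covers level $0$. The total
is
\[
\sum_{k=0}^K O\Big(8^k\cdot\frac{\lambda n}{2^k}\Big)
=O(4^K\lambda n)=O(n^{5/3}\log n).
\]
If the event fails, there are still only $O(8^K)=O(n)$ calls, each taking
$O(n)$ time. This case adds $O(n^2)\cdot(1/n)=O(n)$ to the expectation.

The queries do not depend on the sample. So each of them triggers the
scan in Line~\ref{line:scan} with probability at most $2^K/n$, and these
scans take $O(2^Kn)=O(n^{4/3})$ expected time in all. The remaining work
is $O(2^K)$ per query or deletion, plus the time to read the lists $L$
and to empty the tables, which we charge to their creation.

Finally, $W_k$ holds $O(4^k)$ lists of length at most $n$ at any moment,
so the space is $O(4^Kn)=O(n^{5/3})$.
\end{proof}

In particular, both time and space are $O(n^{5/3+\eps})$ for every
$\eps>0$, which is~\cite[Theorem~3.3]{Ahn}.

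\paragraph{Generalizations.}
For balls, only the parameters change.

\begin{theorem}\label{thm:balls}
Fix $d\ge2$ and let $\gamma=\lfloor(d+5)/2\rfloor$. For $n$ growing balls
in $\IR^d$, the elimination sequence can be found in
$O(n^{2-1/\gamma}\log n)$ expected time and $O(n^{2-1/\gamma})$ space.
\end{theorem}

\begin{proof}
The formulas for $h_j$ and $\xi$ now apply in $\IR^{d+3}$.
Lemma~\ref{lem:split} gives at most $2^{d+3}$ vertices,
Lemma~\ref{lem:short} holds with $\lambda=(d+6)\ln(n+2d+6)$, and $P_k$
has $O(2^{(\gamma-1)k})$ vertices. With $K=\lceil(\log_2n)/\gamma\rceil$,
there are $O(2^{\gamma k})$ calls at level $k$. As before, we get
$O(2^{(\gamma-1)K}\lambda n)$ expected time and $O(2^{(\gamma-1)K}n)$
space.
\end{proof}

Section~\ref{sec:chain} applies to every shape, as it uses only the
symmetry of $t(i,j)$. Consider axis-parallel rectangles
$[x_j-a_jt,x_j+a_jt]\times[y_j-b_jt,y_j+b_jt]$ with $a_j,b_j>0$. We use
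buckets, as in~\cite{Ahn}, but two textbook tools can replace the
vertical decompositions used there. A \emph{range tree} on $m$ points in
$\IR^4$ takes $O(m\log^3m)$ time and space to build, and it tests an
axis-parallel box for emptiness in $O(\log^4m)$ time~\cite{4M}. Next,
suppose that an algorithm decides in time $U$ whether $t\ge t^*$, and
that $t$ enters it only through at most $c$ sign tests of linear
functions. Then \emph{parametric search} finds $t^*$ in $O(cU)$
time~\cite{Megiddo}.

\begin{theorem}\label{thm:rect}
For $n$ growing rectangles, the elimination sequence can be found
deterministically in $O(n^{7/4}\log^5n)$ time and $O(n^{3/2}\log^3n)$
space.
\end{theorem}

\begin{proof}
Split $A$ into $O(n/m)$ buckets of size at most $m=\lceil n^{1/4}\rceil$.
For each bucket, cut the time axis at the $O(m^2)$ instants when two
parallel sides pass each other. For each resulting interval, sort the
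left, right, bottom, and top sides into four lists, and build a range
tree on the quadruples of ranks. This takes $O(m^3\log^3m)$ time and
space per bucket. After a deletion, we rebuild the affected bucket.

To test whether rectangle $i$ meets a member of a bucket at time $t$, we
find the interval of $t$ by binary search. Two rectangles meet exactly if
four inequalities between their sides hold, and each inequality selects a
prefix or a suffix of one list. Hence four more binary searches and one
range tree query decide the test. The answer is monotone in $t$, and $t$
enters only through $O(\log m)$ linear sign tests. So parametric search
gives the first touching time of $i$ with the bucket in $O(\log^5m)$
time. To find $\nn(i)$, we do this for all nonempty buckets that do not
contain $i$. Then we scan the best of them and the bucket of $i$. Each
query or deletion takes $O(n^{3/4}\log^5n)$ time, and
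Lemma~\ref{lem:chain} completes the proof.
\end{proof}

\section{Conclusion}

The elimination sequence of arbitrary growing disks can be computed in
subquadratic time by elementary means. The exponent $5/3$ has a simple
explanation: a sample of size $r$ produces $O(r^3)$ vertices over the
whole run, each vertex or query costs about $n/r$, and $r=n^{1/3}$
balances the number of vertices against the number of queries.

We have favored simplicity over speed. We expect that the dynamic
structures of Agarwal and Matou\v{s}ek~\cite{AM}, applied to our
linearization, would lower the exponent. The question of Ahn~\etal\
whether $O(n\log n)$ time is possible is not settled by our approach.

\end{document}
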